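\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\jac}{\mathfrak{j}}
\newcommand{\ad}{\mathit{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\alg}[2]{\mathit{#1}(#2)}

\title[Maximal quantizable subalgebras]{Maximal subalgebras of observables for Dirac's quantization rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

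\begin{document}
\begin{abstract}
Groenewold and Van Hove showed that Dirac's rule, which turns Poisson brackets into commutators, cannot hold for all observables. We determine the transitive Lie algebras of formal observables on which it can hold, in any number of degrees of freedom. Groenewold's cubic identity turns out to be the only obstruction. We classify the maximal quantizable algebras: they are built from vector fields, quadratic Hamiltonians and rigid nilpotent orbits. We also solve the problem for polynomial observables in the Schr\"odinger representation on $\R^n$, which Gotay had done for $n=1$. On a compact phase space, a transitive quantizable algebra of analytic observables is shown to be finite dimensional. The proofs rely on Cartan's list of primitive Lie algebras and on a theorem of Premet.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the largest symmetry that a quantization can respect.

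Dirac's rule requires a quantization map $\Q$ to carry Poisson brackets to commutators. By the theorem of Groenewold and Van Hove~\cite{gro,vh}, it cannot be imposed on all observables if positions and momenta act irreducibly. It does hold on the polynomials of degree at most two. It also holds on the functions that are affine in the momenta, that is, on vector fields and functions over the configuration space. One would like to know all the Lie algebras of observables on which it holds, and above all the maximal ones.

The equivariant quantizations of~\cite{dlo,lo} take their symmetries inside the second example. For that purpose, Boniver and Mathonet~\cite{bm} determined the finite dimensional graded maximal subalgebras of polynomial vector fields. Here the symmetries may be arbitrary Hamiltonians. Dirac's rule on a subalgebra $L$ is the part of $L$-equivariance that involves $L$ alone, so our results limit every equivariance condition of this kind.

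The question is known as the Groenewold--Van Hove problem. Gotay~\cite{got} solved it for the algebras of polynomials on $\R^{2}$ that contain the affine functions: up to isomorphism, the two examples above are the only maximal ones. He left the case of $\R^{2n}$, $n>1$, open. On other phase spaces, no-go theorems have been proved for the Poisson algebra generated by a finite dimensional Lie algebra of observables~\cite{ggt,ggg}. In deformation quantization, the first obstruction is Vey's cocycle~\cite{vey}, and the problem is that of the covariance of star products~\cite{acmp}. For a finite dimensional Lie algebra it belongs to the orbit method, and our reduction procedure is modelled on the one that Duflo~\cite{duf} used there.

The present study differs from these in two ways. The algebras are not chosen in advance, and they need not be graded or finite dimensional. Moreover, the condition we obtain is sufficient as well as necessary. The essential hypothesis is transitivity, which is the classical counterpart of irreducibility.

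We first fix the notation. Let $P=P_n$ be the Poisson algebra of complex formal power series in $q_1,\dots,q_n,p_1,\dots,p_n$, with $\{p_i,q_j\}=\delta_{ij}$. Any system of generators of its maximal ideal $\m$ with the same brackets is a system of \emph{Darboux coordinates}. The $\m$-adic topology is linearly compact, so continuous linear maps send closed subspaces to closed subspaces.

Let $\Pi^r$ be the $r$-th power of the Poisson bidifferential operator. The Moyal product on $P[[\nu]]$ is $F*G=\sum_r\frac{\nu^r}{2^rr!}\Pi^r(F,G)$, and we set
\[
[F,G]=\frac1\nu(F*G-G*F)=\{F,G\}+\frac{\nu^2}{24}\Pi^3(F,G)+O(\nu^4).
\]
By the quantum Darboux lemma (see for instance~\cite{fed}), every formal deformation quantization of $P$ is isomorphic to this one, through a map that is the identity modulo $\nu$. The next definition is therefore independent of the coordinates and of the star product.

\begin{defi}
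A \emph{transitive algebra} is a closed Lie subalgebra $L$ of $P$ that contains the constants and whose differentials at the origin span the cotangent space. It is \emph{quantizable} if there is a linear map $\Q:L\to P[[\nu]]$ such that $\Q(1)=1$, $\Q(f)\equiv f$ modulo $\nu$, and
\begin{equation}\label{dirac}
\Q(\{f,g\})=[\Q(f),\Q(g)],\quad\forall f,g\in L.
\end{equation}
A quantizable transitive algebra is \emph{maximal} if no other one contains it.
\end{defi}

\section{Main results}
Write $S^d$ for the space of forms of degree $d$ in two variables $x,y$ with $\{x,y\}=1$. Then $S^2\cong\alg{sl}{2,\C}$, and $S^d$ is its simple module of dimension $d+1$.

\begin{defi}
A subalgebra of $P$ \emph{contains a Groenewold configuration} if, in some Darboux coordinates $(x,y,w_1,\dots,w_{2n-2})$, it contains $S^2$ and $bS^3$ for some nonzero $b\in\C[[w]]$.
\end{defi}

We now describe the models. Split the coordinates as $(q,p,z)$, with $k$ conjugate pairs $(q_i,p_i)$ and $2n-2k$ variables $z$. For a transitive algebra $\g\subset P_{n-k}=\C[[z]]$, set
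\[
\M(k,\g)=\Big\{\sum_{i=1}^k a_i(q)p_i+\sum_\alpha q^\alpha g_\alpha(z)\;:\;a_i\in\C[[q]],\ g_\alpha\in\g\Big\}.
\]
This is a transitive algebra in $P_n$.

A nilpotent orbit $\orb$ of a complex semisimple Lie algebra $\s$ is \emph{induced} if there are a proper parabolic subalgebra $\mathfrak l\oplus\mathfrak u$, with nilradical $\mathfrak u$, and a nilpotent $e_0\in\mathfrak l$ such that $\orb$ meets $e_0+\mathfrak u$ in a dense subset. Otherwise it is \emph{rigid}. The rigid orbits are classified (see~\cite{ls,cm,pre}). We identify $\s$ with its dual by the Killing form $\kappa$, so that $\orb$ is symplectic and the elements of $\s$ are functions on it.

\begin{defi}
Let $m,r\geq0$, and let $\orb_1,\dots,\orb_r$ be nonzero rigid nilpotent orbits of simple Lie algebras $\s_1,\dots,\s_r$. Let $\jac_m$ be the algebra of polynomials of degree at most two on the symplectic space $\C^{2m}$. Taylor expansion at a point $(0,e)$ of $\C^{2m}\times\orb_1\times\dots\times\orb_r$ makes
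\[
\g=\jac_m\oplus\s_1\oplus\dots\oplus\s_r
\]
a transitive algebra. We call such a $\g$ \emph{elementary}, and we call $\M(k,\g)$ a \emph{standard algebra}.
\end{defi}

\begin{thm}\label{thm.main}
For a transitive algebra $L$, the following are equivalent.
\begin{enumerate}
\item $L$ is quantizable.
\item Some linear map $\Q:L\to P[[\nu]]$ with $\Q(f)\equiv f$ modulo $\nu$ satisfies~\eqref{dirac} modulo $\nu^3$.
\item $L$ contains no Groenewold configuration.
\item In suitable Darboux coordinates, $L$ is contained in a standard algebra.
\end{enumerate}
\end{thm}

In particular, an infinite dimensional quantizable algebra preserves a nontrivial coisotropic fibration. In this sense the polarizations of geometric quantization cannot be avoided.

The regular functions on the universal cover $\widetilde\orb$ of a nilpotent orbit form a graded Poisson algebra~\cite{bk}. Its components are finite dimensional and have nonnegative degrees, the component of degree $0$ is $\C$, the elements of $\s$ have degree $2$, and the bracket has degree $-2$. We call $\orb$ \emph{shared} if there is a function of degree $1$ or $2$ on $\widetilde\orb$ that is not in $\s$.

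\begin{thm}\label{thm.max}
Every quantizable transitive algebra is contained in a maximal one. Up to a change of Darboux coordinates, the maximal ones are exactly the standard algebras in which no $\orb_i$ is shared. Such an algebra determines $k$, $m$ and, up to order and isomorphism, the pairs $(\s_i,\orb_i)$.
\end{thm}

These two theorems are formal and complex. The next one concerns operators in a Hilbert space. Let $L$ be a Lie algebra of real polynomials on $\R^{2n}$ that contains the affine functions, and fix $\hbar>0$. A \emph{Schr\"odinger quantization of multiplicity $\ell$} is a linear map $\Q$ from $L$ to the symmetric operators of the Schwartz space $\mathcal S(\R^n,\C^\ell)$ into itself, such that
\begin{gather*}
\Q(1)=1,\qquad\Q(q_j)=q_j,\qquad\Q(p_j)=-i\hbar\,\partial/\partial q_j,\\
\Q(\{f,g\})=\tfrac i\hbar\big(\Q(f)\Q(g)-\Q(g)\Q(f)\big).
\end{gather*}
For $0\leq k\leq n$, let $\mathcal P_k$ consist of the real polynomials $\sum_{i\leq k}a_i(q)p_i+g(q,z)$, where $q=(q_1,\dots,q_k)$ and $g$ has degree at most two in $z$.

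\begin{thm}\label{thm.pol}
For such an algebra $L$, the following are equivalent.
\begin{enumerate}
\item $L$ has a Schr\"odinger quantization of some finite multiplicity $\ell\geq1$.
\item In some linear Darboux coordinates, the degrees in the momenta of the elements of $L$ are bounded.
\item A polynomial canonical automorphism of $\R^{2n}$ carries $L$ into some $\mathcal P_k$.
\end{enumerate}
One can then take $\ell=1$. Up to polynomial canonical automorphisms, there are exactly $n+1$ maximal algebras with these properties, namely $\mathcal P_0,\dots,\mathcal P_n$.
\end{thm}

The paper proceeds as follows. Section~\ref{sec.gro} shows that a Groenewold configuration is an obstruction. In Section~\ref{sec.red}, we reduce a transitive algebra along an invariant coisotropic fibration. The algebras that cannot be reduced are studied in Section~\ref{sec.rig}, and Theorem~\ref{thm.main} is proved in Section~\ref{sec.std}. Sections~\ref{sec.max} and~\ref{sec.pol} contain the proofs of Theorems~\ref{thm.max} and~\ref{thm.pol}. Section~\ref{sec.cpt} gives an application to compact phase spaces.

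\section{Groenewold's obstruction}\label{sec.gro}
Groenewold's computation reads
\begin{equation}\label{gro}
\{x^3,y^3\}-3\{x^2y,xy^2\}=0,\qquad[x^3,y^3]-3[x^2y,xy^2]=3\nu^2.
\end{equation}
Indeed, $\Pi^3(x^3,y^3)=36$ and $\Pi^3(x^2y,xy^2)=-12$.

\begin{lem}\label{lem.gro}
If $L$ contains a Groenewold configuration, then condition~(2) of Theorem~\ref{thm.main} fails.
\end{lem}
\begin{proof}
Suppose that $\Q$ exists, and compute modulo $\nu^3$ in the coordinates of the configuration. For $s\in S^2$ we have $[s,\cdot\,]=\{s,\cdot\,\}$. As $P$ is a product of finite dimensional $S^2$-modules, $H^1(S^2,P)=0$. After composing $\Q$ with two automorphisms of the form $\exp(\nu^r[u,\cdot\,])$, $r=1,2$, we may thus assume that $\Q$ is the identity on $S^2$.

Then $\Q$ is $S^2$-equivariant. By Schur's lemma, $\Q(bs)=Bs$ for all $s\in S^3$, where $B\in\C[[w,\nu]]$ and $B\equiv b$ modulo $\nu$. For $s,s'\in S^3$,
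\[
\{bs,bs'\}=b^2\{s,s'\},\qquad[Bs,Bs']=(B*B)[s,s'].
\]
Now~\eqref{gro} gives $3\nu^2b^2\equiv0$ modulo $\nu^3$, which is false.
\end{proof}

The following criterion detects a configuration without coordinates.

\begin{lem}\label{lem.crit}
Let $L$ be a closed subalgebra of $P$ and let $\s\subset L\cap\m^2$ be a subalgebra isomorphic to $\alg{sl}{2,\C}$. Assume that
\begin{enumerate}
\item the tangent space at the origin is the sum of the two dimensional simple $\s$-module and a trivial module,
\item some closed $\s$-submodule of $L$ has a continuous equivariant map onto the four dimensional simple module.
\end{enumerate}
Then $L$ contains a Groenewold configuration.
\end{lem}
\begin{proof}
Applying Whitehead's lemma degree by degree, we find Darboux coordinates in which $\s$ consists of quadratic forms. The two summands in~(1) are orthogonal, so a linear change gives $\s=S^2$. The continuous dual of a closed submodule of $P$ is locally finite, hence semisimple. The map in~(2) therefore splits, and $L$ contains a copy of $S^3$. Every such copy in $P=\prod_dS^d\otimes\C[[w]]$ has the form $bS^3$.
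\end{proof}

\section{Coisotropic subalgebras and reduction}\label{sec.red}
Let $L$ be a transitive algebra and set $\omega(f,g)=\{f,g\}(0)$. The Jacobi identity gives
\begin{equation}\label{coc}
\omega(\{f,g\},h)=\omega(f,\{g,h\})-\omega(g,\{f,h\}).
\end{equation}
The kernel of $\omega$ on $L$ is the open subalgebra $L_0=\{f\in L:df(0)=0\}$. Evaluation of Hamiltonian vector fields identifies $L/L_0$ with the tangent space $T$ at the origin. We write $\perp$ for orthogonality with respect to $\omega$.

\begin{lem}\label{lem.coind}
Let $L$ be a transitive algebra.
\begin{enumerate}
\item An $L$-stable subspace of $P$ whose elements vanish at the origin is zero.
\item Let $H\supset L_0$ be a subalgebra of codimension $k$. There is a largest $L$-stable subspace $R_H\subset P$ such that $\{H,R_H\}$ vanishes at the origin. It is the ring of power series in $k$ members of a coordinate system.
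\item A Lie homomorphism $\phi:L\to P$ such that $\phi(f)(0)=f(0)$ for all $f$ extends to a Poisson automorphism of $P$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the standard description of a transitive action by coinduction~\cite{bla}. Let $U$ be the enveloping algebra of $L$. By the Poincar\'e--Birkhoff--Witt theorem, $F\mapsto(u\mapsto(uF)(0))$ is an isomorphism of algebras from $P$ onto $(U/L_0U)^*$. This gives~(1), and also~(2) with $R_H=(U/HU)^*$.

In~(3), the form $\{\phi f,\phi g\}(0)=\omega(f,g)$ has rank $2n$. So $\phi$ defines a second transitive action, with the same isotropy algebra $L_0$, and a second isomorphism of $P$ with $(U/L_0U)^*$. The image of $f$ under the first isomorphism equals that of $\phi(f)$ under the second. Hence $\phi$ extends to an automorphism of the algebra $P$. It preserves the Poisson bracket because $L$ contains a coordinate system.
\end{proof}

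\begin{defi}
A subalgebra $H$ of $L$ is \emph{coisotropic} if $H^\perp\subset H$. The algebra $L$ is \emph{rigid} if it has no proper coisotropic subalgebra.
\end{defi}

A coisotropic subalgebra contains $L_0$. It is therefore open, and minimal ones exist.

\begin{prop}\label{prop.red}
Let $H$ be a coisotropic subalgebra of codimension $k$ of $L$. There is a continuous homomorphism $\pi:H\to P_{n-k}$ with $\pi(f)(0)=f(0)$, whose image $\overline H$ is a transitive algebra. In suitable Darboux coordinates, $L\subset\M(k,\overline H)$. If $H$ is minimal, then $\overline H$ is rigid.
\end{prop}
\begin{proof}
Write $R_H=\C[[q_1,\dots,q_k]]$. Since $H$ is coisotropic, the $L$-stable space $\{R_H,R_H\}$ vanishes at the origin, so it is zero. We can thus complete $q$ to Darboux coordinates $(q,p,z)$. For $f\in L$ we have $\{f,q_i\}\in\C[[q]]$, which means that
\[
f=\sum a_i(q)p_i+g(q,z).
\]
The subalgebra $H$ is defined by $a(0)=0$, and $\pi(f)=g(0,z)$ is a homomorphism on it. Its image is transitive because $\omega$ has rank $2n-2k$ on $H$.

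To straighten $g$, we use the Lie analogue of the Kaloujnine--Krasner embedding (compare~\cite{prs}). Let $t_1,\dots,t_k$ be indeterminates, let $W$ be the algebra of formal vector fields in $t$, and set
\[
\mathcal B=W\ltimes H[[t]]\ \subset\ \mathcal L=W\ltimes L[[t]].
\]
Choose a basis $e_1,\dots,e_k$ of a complement of $H$ in $L$, with $e_i(0)=0$. The automorphism $\sigma=\exp\ad(\sum t_ie_i)$ of $\mathcal L$ is $\C[[t]]$-linear. Modulo $(t)$, it fixes $L$ and sends $\partial_i$ to $\partial_i-e_i$. Hence $\mathcal L=W\oplus\sigma\mathcal B$, since this holds modulo $(t)$.

For $f\in L$, let $\beta_f$ be the unique element of $\mathcal B$ such that $\sigma\beta_f-f\in W$. As $W$ is a subalgebra that commutes with $L$, the map $f\mapsto\beta_f$ is a homomorphism. If $f=h+\sum c_ie_i$ with $h\in H$, then $\beta_f\equiv h-\sum c_i\partial_i$ modulo $(t)$. Compose it with the homomorphism
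\[
\mathcal B\to\M(k,\overline H):\ \sum a_i(t)\partial_i+\sum t^\alpha h_\alpha\mapsto\sum a_i(q)p_i+\sum q^\alpha\pi(h_\alpha).
\]
The result preserves values at the origin. By Lemma~\ref{lem.coind}, it is a change of Darboux coordinates.

Finally, let $H'$ be the inverse image in $H$ of a coisotropic subalgebra of $\overline H$. It contains $H^\perp$, so $H'^\perp\subset H$, and then $H'^\perp\subset H'$. If $H$ is minimal, $H'=H$.
\end{proof}

\section{Rigid algebras}\label{sec.rig}
We first check that our two uses of the word ``rigid'' agree.

\begin{lem}\label{lem.orb}
Let $\s$ be complex semisimple, $e\in\s$ and $\omega(u,v)=\kappa(e,[u,v])$. Then $\s$ has no proper subalgebra $\h$ with $\h^\perp\subset\h$ if and only if $e$ is nilpotent and its orbit $\orb$ is rigid.
\end{lem}
\begin{proof}
A subspace $\h$ satisfies $\h^\perp\subset\h$ exactly when $\omega$ has rank $\dim\orb-2\operatorname{codim}\h$ on it. Suppose that $e$ is not nilpotent, or that $\orb$ is induced. There are then a proper parabolic subalgebra $\mathfrak l\oplus\mathfrak u$ and an element $e_0\in\mathfrak l$ such that
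\[
e\in e_0+\mathfrak u,\qquad\dim\orb=\dim[\mathfrak l,e_0]+2\dim\mathfrak u.
\]
In the first case, $\mathfrak l$ is the centralizer of the semisimple part of $e$. In the second, this is the dimension formula of~\cite{ls}. The rank of $\omega$ on $\mathfrak l\oplus\mathfrak u$ is $\dim[\mathfrak l,e_0]$, so this subalgebra contains its orthogonal.

Conversely, let $e$ be nilpotent and $\h^\perp\subset\h\neq\s$. We may enlarge $\h$ to a maximal subalgebra, which is semisimple or parabolic by Morozov's theorem. Let $\h^\circ$ be its orthogonal for $\kappa$. The group generated by $\h^\perp$ preserves $e+\h^\circ$, and the orbit of $e$ is open there, since $\dim[\h^\perp,e]=\operatorname{codim}\h$. So $\orb$ meets $e+\h^\circ$ in a Zariski dense subset, and $\kappa(u,u)=0$ for all $u\in e+\h^\circ$.

It follows that $\kappa(\h^\circ,\h^\circ)=0$, which excludes the semisimple case, and that $e\in\h$. Thus $\h$ is parabolic with nilradical $\h^\circ$, and $\orb$ is induced.
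\end{proof}

\begin{prop}\label{prop.rig}
A rigid transitive algebra $L$ has one of the following properties.
\begin{enumerate}
\item[(a)] In suitable Darboux coordinates, it is contained in an elementary algebra.
\item[(b)] It has a closed ideal $N\supset\C$ that contains a Groenewold configuration, and such that $N/\C$ is infinite dimensional and topologically simple.
\end{enumerate}
\end{prop}

We need Cartan's theorem, in the form proved in~\cite{gui}. Let $\g$ be an infinite dimensional linearly compact complex Lie algebra, with a maximal open subalgebra $K$ that contains no nonzero ideal. Then $\g$ is the algebra of all formal vector fields on some $\C^d$, or of those that preserve a volume form or a symplectic form, exactly or up to a constant factor, or of those that preserve a contact structure. The subalgebra $K$ consists of the fields that vanish at the origin.

The derived algebra $\g'$ is then topologically simple, of general, divergence-free, Hamiltonian or contact type. It has a grading $\g'=\prod_{j\geq-\mu}\g_j$ with $K\cap\g'=\g_{\geq0}$. Here $\mu=2$ for the contact type ($d\geq3$), and $\mu=1$ otherwise. Moreover,
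\begin{equation}\label{onto}
[u,\g_{j+i}]=\g_j\quad\text{whenever }0\neq u\in\g_{-i},\ i\geq1,\ j\geq0.
\end{equation}
Indeed, $\ad(u)$ acts on components, or on generating functions, as a vector field that does not vanish at the origin, and one integrates along it. In the divergence-free case with $u=\partial_1$, the divergence of a primitive is independent of $x_1$, and one removes it with a field independent of $x_1$.

\begin{proof}[Proof of Proposition~\ref{prop.rig}]
We argue by induction on $n$, the case $n=0$ being trivial.

\emph{First case: some closed ideal $J\supsetneq\C$ is not transitive.} Its image $T_J$ in $T$ is nonzero. Otherwise $\{L,J\}$ would vanish at the origin, hence identically. By~\eqref{coc}, $J^\perp$ is a subalgebra. So $J+J^\perp$ is a subalgebra, and it is coisotropic. It therefore equals $L$, and $T=T_J\oplus T_J^\perp$.

Set $P'=R_{J^\perp}$ and $P''=R_{J+L_0}$. Their generators together form a coordinate system. By Lemma~\ref{lem.coind}, $\{P',P''\}=0$ and $\{J,P''\}=0$. Consequently, $P'$ and $P''$ are the commutants of each other, each is a Poisson algebra of the type $P_j$ with $0<j<n$, and $J\subset P'$.

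An element $f\in L$ acts on $P'$ and $P''$ by Poisson derivations. These are Hamiltonian, so $f=f'+f''$ with $f'\in P'$ and $f''\in P''$, uniquely up to constants. The components form transitive algebras $L'$ and $L''$. Both are rigid, because the inverse image in $L$ of a coisotropic subalgebra is coisotropic. If both satisfy~(a), so does $L\subset L'+L''$.

Suppose that $L'$ satisfies~(b), with ideal $N$. The ideal $J$ of $L'$ is transitive, and a vector field that commutes with a transitive algebra is determined by its value at the origin. So $\{N,J\}\not\subset\C$. By simplicity, $N\subset J\subset L$, and $L$ satisfies~(b).

Suppose finally that $L'$ satisfies~(a) and that $L''$ satisfies~(b), with ideal $N$. Then $L\cap P''$ is a closed ideal of finite codimension in $L''$. It contains $N$, and again $L$ satisfies~(b).

From now on, every closed ideal $J\supsetneq\C$ is transitive. We set $\g=L/\C$.

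\emph{Second case: $\g$ is finite dimensional.} Assume that $\g$ has a nonzero abelian ideal $J/\C$. Since $J$ is transitive and $\{J,J\}\subset\C$, it contains Darboux coordinates and consists of the affine functions of them. The derivatives of the elements of $L$ lie in $J$, so $L\subset\jac_n$.

Otherwise, $L=\C\oplus\s$ with $\s$ semisimple. Only constants commute with a transitive algebra, so $\s$ is simple. Let $e\in\s$ correspond to evaluation at the origin. By Lemma~\ref{lem.orb}, the orbit of $e$ is nilpotent and rigid. By Lemma~\ref{lem.coind}(3), $L$ is the elementary algebra of that orbit.

\emph{Third case: $\g$ is infinite dimensional.} Let $K$ be a maximal proper subalgebra of $\g$ containing $L_0/\C$. It is open and contains no nonzero ideal, so Cartan's theorem applies. Let $N$ be the inverse image of $\g'$ in $L$; it is transitive. The kernel $\mathfrak k$ of $\omega$ on $\g'$ is open and contained in $\g_{\geq0}$, and $T=\g'/\mathfrak k$.

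By rigidity, $K$ is not coisotropic. Since $N$ is transitive, there is an element $u\in\g'$ that is orthogonal to $\g_{\geq0}$ and whose lowest component has degree $-i<0$. Assume that $\g_{\geq j+1}\subset\mathfrak k$ for some $j\geq\mu-1$. For $v\in\g_{j+i}$ and $w\in\g'$, we have $v\in\mathfrak k$ and $[v,w]\in\g_{\geq0}$. Hence
\[
\omega([u,v],w)=\omega(u,[v,w])-\omega(v,[u,w])=0.
\]
By~\eqref{onto}, $\g_{\geq j}\subset\mathfrak k$. Descending induction gives $\g_{\geq\mu-1}\subset\mathfrak k$.

If $\mu=1$, then $T=\g_{-1}$ and $\g_0$ preserves a symplectic form on it. So $\g'$ is Hamiltonian. (In dimension two, this is also the divergence-free type.)

If $\mu=2$, let $c$ span $\g_{-2}$. We have $\g_0=[c,\g_2]$, and~\eqref{coc} shows that $[c,\g_2]$ is orthogonal to $\g_{\geq-1}$. The subalgebra $[\g_0,\g_0]=\alg{sp}{\g_{-1}}$ is perfect and commutes with $c$. By~\eqref{coc} again, it is orthogonal to $c$, so it lies in $\mathfrak k$.

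In both cases, $\alg{sp}{\g_{-1}}\subset\mathfrak k$, and $T$ is the sum of $\g_{-1}$ and a trivial module. Moreover, $\g_1$ has the third symmetric power of $\g_{-1}$ as a direct summand. Take the subalgebra $\alg{sl}{2,\C}$ of a symplectic plane in $\g_{-1}$, and identify $\mathfrak k$ with $N\cap\m^2$. Lemma~\ref{lem.crit} applies to $N$, and~(b) holds.
\end{proof}

\section{Standard algebras and their quantization}\label{sec.std}
A configuration in a reduced algebra need not lift in an obvious way. The simple ideal in property~(b) is what allows us to lift it.

\begin{prop}\label{prop.std}
A transitive algebra without Groenewold configuration is contained, in suitable Darboux coordinates, in a standard algebra.
\end{prop}
\begin{proof}
Let $H$ be a minimal coisotropic subalgebra of $L$, and apply Propositions~\ref{prop.red} and~\ref{prop.rig}. If $\overline H$ satisfies~(a), we are done. Assume that it satisfies~(b), and let $\s=S^2\subset N$ be the subalgebra of the configuration.

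The kernel $H_1$ of the action of $H$ on $L/H$ is an open ideal of $H$ that contains $\C$. So $\pi(H_1)$ is a closed ideal of finite codimension in $\overline H$, and it contains $N$. Set $E=H_1\cap\pi^{-1}(\s)$. The elements of $E$ vanish at the origin, they are orthogonal to $H$, and $\{E,L\}\subset H$. By~\eqref{coc}, $\{E,E\}\subset L_0$. Thus $\pi$ maps the closed subalgebra $E\cap\m^2$ onto $\s$.

That subalgebra is the inverse limit of its finite dimensional quotients by the ideals $E\cap\m^j$. Applying Levi's theorem to these in turn, we lift $\s$ to a subalgebra $\tilde\s\subset E\cap\m^2$. It acts trivially on $L/H$, hence on the dual module $H^\perp/L_0$. It acts on $H/H^\perp$ as $\s$ acts on the reduced tangent space. So the first hypothesis of Lemma~\ref{lem.crit} holds.

The second one holds too: compose $\pi$ with the projection onto $S^3$ given by a Taylor coefficient at which $b$ does not vanish. Hence $L$ contains a Groenewold configuration, a contradiction.
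\end{proof}

\begin{prop}\label{prop.quant}
Standard algebras are quantizable.
\end{prop}
\begin{proof}
Let $\orb$ be a nilpotent orbit of a simple algebra $\s$, and let $e\in\orb$. Premet~\cite{pre}, completing the work of several authors, proved that $U(\s)$ has a primitive ideal $I$ whose associated variety is $\overline\orb$, with multiplicity one. The scheme defined by $\gr I$ is thus generically reduced, and by homogeneity it is reduced at $e$.

Form the Rees algebra $\bigoplus_j\nu^jF_j$ of the usual filtration $(F_j)$ of $U(\s)/I$, and complete it at the maximal ideal defined by $e$ and $\nu=0$. The completion is flat over $\C[[\nu]]$, and its quotient by $\nu$ is the completed local ring of $\orb$ at $e$~\cite[\S2.4]{los}. By the quantum Darboux lemma, it is the Moyal algebra. The map $s\mapsto\nu s$ is then a quantization of $\s$.

The inclusion is a quantization of $\jac_m$. Adding these maps, which take values in separate sets of variables, we get a quantization $\Q$ of any elementary algebra $\g$. Extend it to $\M(k,\g)$ by
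\[
\Q\Big(\sum a_ip_i+\sum q^\alpha g_\alpha\Big)=\sum a_ip_i+\sum q^\alpha\Q(g_\alpha).
\]
The Moyal and Poisson brackets agree on the functions of $(q,p)$ that are affine in $p$. If $c,c'$ depend on $q$ and $G,G'$ on $z$, then
\[
[a_ip_i,cG]=\{a_ip_i,c\}G,\qquad[cG,c'G']=cc'[G,G'].
\]
So~\eqref{dirac} holds.
\end{proof}

In Theorem~\ref{thm.main}, (1) clearly implies~(2). Lemma~\ref{lem.gro} and Propositions~\ref{prop.std} and~\ref{prop.quant} give the three other implications of the cycle. This proves the theorem.

\section{Which standard algebras are maximal}\label{sec.max}
Let $\g=\jac_m\oplus\s$ be elementary, with $\s=\bigoplus\s_i$ and $\orb=\prod\orb_i$. The algebra $\g$ is rigid. Indeed, a coisotropic subalgebra contains $\alg{sp}{2m,\C}$, so its image in $T$ is a coisotropic submodule and contains $\C^{2m}$. The subalgebra thus has the form $\jac_m\oplus\h$. Since $\orb$ is rigid, Lemma~\ref{lem.orb} gives $\h=\s$.

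Let $R=\bigoplus_dR[d]$ be the graded algebra of regular functions on $\C^{2m}\times\widetilde\orb$, where linear forms on $\C^{2m}$ have degree $1$. We embed it in the formal power series, and we set
\[
\hat\g=R[0]\oplus R[1]\oplus R[2].
\]
This is a finite dimensional Lie algebra containing $\g$. It equals $\g$ if and only if no $\orb_i$ is shared. The next lemma is a variant of a result of Brylinski and Kostant~\cite{bk}; rigidity makes its proof short.

\begin{lem}\label{lem.hat}
Every finite dimensional transitive algebra $\g'$ that contains $\g$ is contained in $\hat\g$.
\end{lem}
\begin{proof}
The elements of $\g'$ are finite under $\alg{sp}{2m,\C}$, so they are polynomials on $\C^{2m}$. Their coefficients are $\s$-finite formal functions on $\orb$. By Frobenius reciprocity, these are regular functions on $\widetilde\orb$. Hence $\g'\subset R$.

Let $d$ be the highest degree that occurs in $\g'$, and let $J$ be the space of components of degree $d$ of its elements. It is stable under $\alg{sp}{2m,\C}\oplus\s$. Assume that $d\geq3$. Then $\{J,J\}=0$, because $2d-2>d$.

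If $J$ involved the variables of $\C^{2m}$, it would contain $ax^j$ and $ay^j$ for some $j\geq1$, some conjugate linear forms $x,y$ and some nonzero function $a$ on $\widetilde\orb$. These do not commute. So $J$ commutes with $\jac_m$, and it is $\g$-stable. The set of $f\in\g$ such that $\{f,J\}$ vanishes at the origin is then a subalgebra, and it is coisotropic since $\{J,J\}=0$. It must be $\g$. By Lemma~\ref{lem.coind}, $\{\g,J\}=0$, so $J\subset\C$, which is absurd.
\end{proof}

The algebra $\hat\g$ is rigid, since it contains the rigid transitive algebra $\g$. By Proposition~\ref{prop.rig} and Lemma~\ref{lem.hat}, it is itself elementary, and none of its own orbits is shared. By Theorem~\ref{thm.main}, every quantizable transitive algebra therefore lies in a standard algebra without shared orbits. Also, $\M(k,\g)$ is not maximal if $\g\neq\hat\g$. Theorem~\ref{thm.max} now follows from the next statement.

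\begin{prop}
Let $\M=\M(k,\g)$ be standard, with $\g=\hat\g$. Let $\M'=\M(k',\g')$ be a standard algebra in other Darboux coordinates $(q',p',z')$. If $\M\subset\M'$, then $\M=\M'$, and the two algebras have the same data.
\end{prop}
\begin{proof}
Let $C$ and $C'$ be the kernels of $dq$ and $dq'$ in $T$. Their inverse images $H$ and $H'$ in $\M$ are coisotropic subalgebras. We claim that $C=C'$. If $k'=0$, then $\M$ is finite dimensional, so $k=0$ and the claim is clear.

Let $k'>0$. The linear isotropy algebra of $\M$ preserves $C'$, and it contains the quadratic form $q_il$ for every linear form $l$. This form sends a vector $v$ to $q_i(v)X_l+l(v)X_{q_i}$, where $X_l$ is the Hamiltonian vector of $l$. If $q_i(v)\neq0$ for some $v\in C'$, we get first $X_{q_i}\in C'$ and then $C'=T$, which is false. So $C'\subset C$, and $H^\perp\subset H'\subset H$. Since $\g$ is rigid, $H'=H$. This proves the claim.

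Hence $k=k'$ and $\C[[q]]=R_H=\C[[q']]$. The elements of $\M$ and $\M'$ that commute with this ring form the modules $\C[[q]]\otimes\g\subset\C[[q]]\otimes\g'$. Restriction to $q=0$ gives $\g\subset\g'$, and Lemma~\ref{lem.hat} gives equality. By Nakayama's lemma, the two modules coincide. The quotients of $\M$ and $\M'$ by this module are both the algebra of all derivations of $\C[[q]]$, so $\M=\M'$.

Finally, the radical of $\g$ has dimension $2m+1$ and its centralizer is $\C\oplus\s$. Evaluation at the origin determines the orbits.
\end{proof}

\begin{rem}
Shared orbits are exceptional, and they are classified in~\cite{bk,pan}. The simplest is the minimal orbit of $\alg{sp}{2m,\C}$, which is covered by $\C^{2m}\setminus\{0\}$. For $n\leq2$, the maximal algebras are the $n+1$ algebras $\M(k,\jac_{n-k})$. For $n=3$ there is one more, namely $\C\oplus G_2$ on the minimal orbit of $G_2$.
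\end{rem}

\section{Polynomial observables}\label{sec.pol}
In this section, $L$ is a Lie algebra of real polynomials on $V=\R^{2n}$ that contains the affine functions. It is stable under partial derivatives, hence under translations. We cannot apply Theorem~\ref{thm.main} directly, since $\hbar$ is now a number and no continuity is assumed.

For a space $E$ of polynomials, we set
\[
C(E)=\{v:\ \partial_v^dE=0\text{ for some }d\}.
\]
This is a linear subspace. Condition~(2) of Theorem~\ref{thm.pol} says that $C(L)$ is coisotropic. We also write $\gr E$ for the span of the lowest homogeneous parts of the elements of $E$.

\begin{lem}\label{lem.plane}
If $C(L)$ is not coisotropic, then $L\otimes\C$ contains $\C[x,y]$ for some complex linear forms with $\{x,y\}=1$. These can be chosen either real, or commuting with $\bar x$ and $\bar y$.
\end{lem}
\begin{proof}
The dual of the space of complex polynomials is the ring $S$ of formal power series in the partial derivatives. We regard $a\in S$ as the formal function $a(\xi)=\langle a,e^\xi\rangle$ of a linear form $\xi$. The transposes of the product and of the Poisson bracket then send $a$ to $a(\xi+\eta)$ and to $\{\xi,\eta\}\,a(\xi+\eta)$. The annihilator $\mathfrak a$ of $L\otimes\C$ is an ideal of $S$, and $C(L)\otimes\C$ is the space of linear elements of its radical.

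Let $\p,\p'$ be minimal primes over $\mathfrak a$. By a theorem of Chevalley~\cite[\S7.5]{ega}, the completed tensor product $D$ of $S/\p$ and $S/\p'$ is a domain. Assume that $\{\xi,\eta\}\neq0$ in $D$. Since $L$ is a Lie algebra, the kernel of the homomorphism $S\to D:a\mapsto a(\xi+\eta)$ contains $\mathfrak a$. This kernel is prime. Setting $\eta=0$ or $\xi=0$, we see that it lies in $\p\cap\p'$. So it equals both $\p$ and $\p'$.

In that case, the annihilator $\p^\perp\subset L\otimes\C$ is closed under products and derivatives. Let $U$ be the space of linear forms in it. An element of $\p^\perp$ whose derivatives lie in $\C[U]$ is the sum of an element of $\C[U]$ and a linear form, so it lies in $\C[U]$. By induction on the degree, $\p^\perp=\C[U]$. Also $\{U,U\}\neq0$. Applying the same argument to $\p$ and its conjugate, we find that $\overline U=U$ or $\{U,\overline U\}=0$. This gives $x$ and $y$.

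It remains to consider the case where $\{\xi,\eta\}=0$ in $D$ for all pairs $\p,\p'$. Let $U_\p$ be the space of linear forms annihilated by the linear elements of $\p$. Then $\{U_\p,U_{\p'}\}=0$ for all pairs. The sum of the $U_\p$ is the annihilator of $C(L)\otimes\C$, so $C(L)$ is coisotropic.
\end{proof}

Let $\A$ be the Weyl algebra. We identify it with the complex polynomials under the Moyal product at $\nu=-i\hbar$. Suppose that $\A$ is a unital subalgebra of an algebra $B$, with centralizer $D$. As $\A$ is central simple, $\A D\cong\A\otimes D$. By the polynomial Poincar\'e lemma, this algebra contains every element whose commutators with the generators of $\A$ belong to it. Induction on the degree yields the following fact.
\begin{equation}\label{cent}
\begin{minipage}{0.85\textwidth}
If $\Q:L\to B$ satisfies Dirac's rule and is the inclusion on affine functions, then $\Q(L)\subset\A\otimes D$.
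\end{minipage}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.pol}]
\emph{(1) implies (2).} Let $B$ be the algebra of all linear operators on $\mathcal S(\R^n,\C^\ell)$. An operator that commutes with the positions acts pointwise, by Hadamard's lemma. If it also commutes with the momenta, it is a constant matrix. So~\eqref{cent} holds with $D=M_\ell(\C)$.

For a quadratic form $s\in L$, the difference $\rho(s)=\Q(s)-s$ commutes with $\A$. It is therefore a Hermitian matrix, and $\frac i\hbar\rho$ is a finite dimensional unitary representation. Assume that~(2) fails, and take $x,y$ as in Lemma~\ref{lem.plane}. The real points of $S^2+\overline{S^2}$ form a subalgebra of $L$ isomorphic to $\alg{sl}{2,\R}$ or $\alg{sl}{2,\C}$. It is simple and not compact, so $\rho$ vanishes on it. (This way of removing the multiplicity is classical, see~\cite{che}.)

The complex linear extension of $\Q$ is thus the identity on $S^2$. By equivariance, $\Q(s)=bs$ for $s\in S^3$, where $b\in\A\otimes D$ does not involve $x,y$. Taking the bracket of $x^3$ with $y$ gives $b=1$. This contradicts~\eqref{gro}.

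\emph{(2) implies (3).} The linear parts at the origin of the Hamiltonian fields of $L$ form a subalgebra $\h\subset\alg{sp}{V}$. By translation invariance, it contains their linear parts at every point. Let $I$ be a maximal $\h$-stable isotropic subspace of $V$. Choose linear Darboux coordinates $(q,p,z)$ in which $I$ is spanned by the vectors $\partial/\partial p_i$. For $f\in L$ we have $d^2f(I,I^\perp)=0$ everywhere, so
\[
f=\sum a_i(q)p_i+g(q,z).
\]
Subtracting $\sum a_i(0)p_i$, we see that the polynomials $g(0,z)$ form a Lie algebra $\g$ on $Z=I^\perp/I$. It contains the affine functions. By translation invariance, it contains every coefficient of $g$ with respect to $q$. Its linear parts act on $Z$ as $\h$ does, and $Z$ has no nonzero isotropic submodule.

Let $\Lambda\subset C(L)$ be Lagrangian. The image of $\Lambda\cap I^\perp$ in $Z$ is Lagrangian and lies in $C(\g)\subset C(\gr\g)$. The space $C(\gr\g)$ is $\h$-stable, because $\gr\g$ is. Its orthogonal is an isotropic submodule, hence zero. So $\gr\g$ has bounded degree, and $\g$ is finite dimensional.

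Every submodule of $Z$ is nondegenerate, so $Z$ is an orthogonal sum of simple modules $Z_j$. The mixed second derivatives of the elements of $\g$ vanish. Thus $\g\subset\sum\g_j$, where the components $\g_j$ are finite dimensional Lie algebras of polynomials on $Z_j$ that contain the affine functions. Since $1\in\{\g_j,\g_j\}$, the algebra $\g_j/\R$ is not semisimple. Let $J/\R$ be a nonzero abelian ideal of it.

The values at the origin of the Hamiltonian fields of $J$ form a submodule of $Z_j$. It is nonzero by Lemma~\ref{lem.coind}, so it is $Z_j$. As in the second case of the proof of Proposition~\ref{prop.rig}, $J$ contains Darboux coordinates $z'$, and $\g_j$ consists of polynomials of degree at most two in $z'$. The $z'$ are polynomials in $z$. The coordinates $z$ of $Z_j$ lie in $\g_j$, so they are polynomials in $z'$. Doing this for all $j$ gives a polynomial canonical automorphism that carries $L$ into $\mathcal P_k$, with $k=\dim I$.

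\emph{(3) implies (1), with $\ell=1$.} The Moyal and Poisson brackets agree on $\mathcal P_k$. Weyl quantization in the new coordinates thus gives a map $\Q:L\to\A$ that satisfies Dirac's rule and has symmetric values. The images of the original coordinates satisfy the canonical commutation relations. They generate a copy $\A'$ of $\A$, with the same involution.

The centralizer of $\A'$ in $\A$ is $\C$. Otherwise $\A$ would contain $\A'\otimes\C[t]$, whose Gelfand--Kirillov dimension $2n+1$ exceeds that of $\A$. By~\eqref{cent}, $\Q(L)\subset\A'$. We conclude by composing $\Q$ with the Schr\"odinger representation of $\A'$.

\emph{Maximality.} Suppose that a polynomial canonical automorphism carries $\mathcal P_k$ into $\mathcal P_{k'}$. Both algebras are translation invariant, so we may assume that it fixes the origin. The algebra $\mathcal P_k$ is the set of real polynomials in its complexified closure $\M(k,\jac_{n-k})$, and likewise for $k'$. By Theorem~\ref{thm.max}, $k=k'$ and the inclusion is an equality.
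\end{proof}

\begin{rem}
Linear transformations do not suffice in~(3), even for $n=1$. The polynomials of degree at most two in $q$ and $p+q^2$ form a Lie algebra that contains $1$, $q$ and $p$. It is not a linear transform of a subalgebra of $\mathcal P_0$ or $\mathcal P_1$.
\end{rem}

\section{Compact phase spaces}\label{sec.cpt}
Theorem~\ref{thm.main} applies at every point of a symplectic manifold. On a compact one it has a global consequence, which may be compared with the no-go theorem of~\cite{ggg}. There, a finite dimensional transitive algebra is part of the hypotheses. Here it is the conclusion.

\begin{cor}
Let $X$ be a compact connected real analytic symplectic manifold, with a differential star product. Let $L$ be a Lie algebra of real analytic functions that contains the constants and whose differentials span every cotangent space. Assume that $\Q=\mathrm{id}+\nu\Q_1+\nu^2\Q_2$ satisfies~\eqref{dirac} on $L$ modulo $\nu^3$, for some differential operators $\Q_1,\Q_2$. Then $L=\R\oplus\mathfrak k$ with $\mathfrak k$ compact semisimple, and $X$ is a coadjoint orbit of $\mathfrak k$.
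\end{cor}
\begin{proof}
Choose $f_1,\dots,f_s\in L$ whose differentials span every cotangent space, and let $o$ be a point where $\sum f_j^2$ is maximal. Let $\hat L$ be the closure of the Taylor expansions of $L\otimes\C$ at $o$. Differential operators are continuous on formal series, so Theorem~\ref{thm.main} gives $\hat L\subset\M(k,\g)$ in some complex formal coordinates $(q,p,z)$.

The lowest parts of the elements of $\M(k,\g)$ have bounded degree in $(p,z)$. So the subspace $C(\gr\hat L)$ of the complex tangent space contains $\ker dq$. It does not depend on the coordinates, and it is stable under conjugation. Assume that $L$ is infinite dimensional. By analyticity, so is $\hat L$, and $C(\gr\hat L)$ is a proper subspace. Its orthogonal then contains a real vector $v\neq0$, which is a combination of the $\partial/\partial p_i$.

Every element of $\hat L$ is affine along the line of direction $v$ in the coordinates $p$. In a real chart centered at $o$, this line reads $tv+\frac12t^2w+\cdots$ for some complex vector $w$. Let $\gamma(t)=tv+\frac12t^2\operatorname{Re}w$. Taking real parts, we get $(f\circ\gamma)''(0)=0$ for all $f\in L$. The second derivative of $\sum f_j^2$ along $\gamma$ is then $2\sum df_j(v)^2>0$. This contradicts the choice of $o$.

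So $L$ is finite dimensional. It has the invariant scalar product $\int_Xfg$ given by the Liouville measure, and its center is $\R$. Hence $L=\R\oplus\mathfrak k$ with $\mathfrak k$ compact semisimple. The action of $\mathfrak k$ integrates to a transitive Hamiltonian action, whose moment map is a covering of a coadjoint orbit. That orbit is simply connected, so the covering is an isomorphism.
\end{proof}

\end{document}
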